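\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\def\ep{\epsilon}
\def\Lb{\underline{L}}
\def\eb{\underline{e}}
\def\pa{\partial}
\def\les{\lesssim}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{A short proof of decay and scattering for defocusing semilinear wave equations in $\R^{1+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Wei and Yang on the defocusing wave equation in $\R^{1+2}$ with subconformal power $p$. The potential energy decays like $t^{-\frac{p-1}{2}}$, and the solution scatters in the critical Sobolev space and in energy space when $p>1+\sqrt 8$. The solution decays pointwise like $t^{-\frac12}$ when $p>\frac{11}{3}$ and like $t^{-\frac{p-1}{8}+\ep}$ for all $p>1$. Everything is derived from one weighted energy inequality, which comes from a first order system of two equations. Its flux through a null hyperplane controls the solution along a family of parabolas, and along these parabolas the fundamental solution can be integrated exactly.
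\end{abstract}

\section{Introduction}

This paper concerns real valued solutions of the Cauchy problem
\begin{equation}
\label{eq:NLW}
\Box\phi=-\pa_t^2\phi+\Delta\phi=|\phi|^{p-1}\phi,\qquad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
in $\R^{1+2}$, where $1<p\leq 5$. Solutions of finite energy are global \cite{GV85}. The question is how fast they decay and whether they approach linear waves.

The classical tool is the conformal energy, which is bounded when $p\geq 5$. With it, Glassey and Pecher \cite{GP} obtained pointwise decay for $p>1+\sqrt8$ and scattering in energy space for $p>4.15$, and Ginibre and Velo \cite{GV87} built a scattering theory for $p>5$. Wei and Yang \cite{WY} reached all $p>1$ by using multipliers adapted to null hyperplanes. Their method was later carried over to three space dimensions \cite{WY3} and, by Dai \cite{Dai}, to the exterior of a star-shaped obstacle. For data with weaker decay at infinity, see Li, Shen and Wei \cite{LSW}. Our aim is a simpler proof of the results of \cite{WY}.

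Let $s_p=\frac{p-3}{p-1}$ be the critical Sobolev exponent. Let $\mathbf{L}(t)$ be the linear wave group, acting on pairs of Cauchy data. As in \cite{WY}, the data are measured by
\[
\cE_{k,\gamma}=\sum_{l\leq k}\int_{\R^2}(1+|x|)^{\gamma+2l}(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2)+(1+|x|)^{\gamma}|\phi_0|^{p+1}\,dx .
\]
The first theorem requires only that $\cE_{0,2}$ be finite.

\begin{thm}[Wei--Yang]
\label{thm:td}
Let $1<p\leq 5$ and $\cE_{0,2}<\infty$. There is a constant $C$, depending only on $p$, such that the solution of \eqref{eq:NLW} satisfies
\begin{equation}
\label{eq:td}
\int_{\R^2}(1+t+|x|)^{\frac{p-1}{2}}|\phi(t,x)|^{p+1}dx\leq C\cE_{0,2},\qquad \forall t\geq 0.
\end{equation}
If moreover $p>1+\sqrt8$, then there are $\phi_0^\pm\in \dot H^{s_p}\cap\dot H^1$ and $\phi_1^\pm\in\dot H^{s_p-1}\cap L^2$ such that
\begin{equation}
\label{eq:scat}
\lim_{t\to\pm\infty}\|(\phi(t),\pa_t\phi(t))-\mathbf{L}(t)(\phi_0^\pm,\phi_1^\pm)\|_{\dot H^s\times\dot H^{s-1}}=0
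\end{equation}
for all $s_p\leq s\leq 1$.
\end{thm}

With one more derivative on the data, the solution decays pointwise.

\begin{thm}[Wei--Yang]
\label{thm:pd}
Let $\cE_{0,2}$ and $\cE_{1,0}$ be finite. The following hold for all $t\geq0$ and $x\in\R^2$.
\begin{itemize}
\item If $\frac{11}{3}<p<5$, then
\[
|\phi(t,x)|\leq C(1+t+|x|)^{-\frac12},
\]
where $C$ depends only on $p$, $\cE_{0,2}$ and $\cE_{1,0}$.
\item If $1<p\leq 5$ and $\ep>0$, then
\[
|\phi(t,x)|\leq C_\ep(1+t+|x|)^{-\frac{p-1}{8}+\ep},
\]
where $C_\ep$ depends only on $\ep$, $p$, $\cE_{0,2}$ and $\cE_{1,0}$.
\end{itemize}
\end{thm}

\begin{Remark}
For $2\sqrt5-1<p<\frac{11}{3}$ our argument also gives the faster rate $t^{-\frac{p-3}{5-p}}$. See Remark \ref{rem:better}.
\end{Remark}

The proof of Theorem \ref{thm:td} also yields scattering in energy space in a larger range. In \cite{WY} this is deduced from the pointwise decay, under the additional assumption $\cE_{1,0}<\infty$.

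\begin{cor}
\label{cor:scat}
If $2\sqrt5-1<p\leq5$ and $\cE_{0,2}<\infty$, then $\phi\in L^p_tL^{2p}_x(\R^{1+2})$, and \eqref{eq:scat} holds with $s=1$ for some $(\phi_0^\pm,\phi_1^\pm)\in\dot H^1\times L^2$.
\end{cor}

To explain what is simplified, we first recall the existing proof. In \cite{WY}, estimate \eqref{eq:td} comes from three multipliers, whose fluxes are matched across the hyperplane $\{t=x_1\}$. Scattering is obtained from a spacetime bound by the Strichartz argument of \cite{Yang}. For Theorem \ref{thm:pd} one returns to the conformal energy and applies logarithmic Sobolev inequalities in three regions. The sharp rate then requires a weighted bound for $\sup_{|x|=r}|\phi|$, and two lemmas on the logarithmic singularity which appears when the fundamental solution is integrated over circles.

Our proof rests on two observations. Put $u=t-x_1$, $y=x_2$, $L=\pa_t+\pa_1$ and $\Lb=\pa_t-\pa_1$. The first observation is that
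\[
A=yL\phi+u\pa_y\phi,\qquad B=u\Lb\phi+y\pa_y\phi+\phi
\]
solve the symmetric system
\[
\Lb A-\pa_yB=-y|\phi|^{p-1}\phi,\qquad LB-\pa_yA=-u|\phi|^{p-1}\phi .
\]
The $L^2$ identity for this system has a density which is visibly nonnegative. There is no deformation tensor to compute and no boundary correction to make. An integrating factor in $u$ then gives \eqref{eq:td}.

The second observation is that the same inequality, read on the hyperplanes $\{u=\mathrm{const}\}$, contains the remaining results. On such a hyperplane it controls the derivative of $\phi$ along the parabolas $t=a+\frac{y^2}{2(1+|u|)}$. The fundamental theorem of calculus on these curves gives $L^k$ decay for all $k\geq p+1$, from which scattering and the rough pointwise bound follow. On the same curves the fundamental solution has the form $(c-by^2)^{-\frac12}$, whose integral is $\pi b^{-\frac12}$. This gives the sharp rate, with no logarithm and no use of the rough bound.

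Several ingredients are taken from earlier work. The multiplier $yA+uB$ and the squares $A^2$, $B^2$ appear in \cite{WY}. An integrating factor of our form is used in three dimensions in \cite{WY3}. The polynomial bound for the second derivatives comes from \cite{WY}, as does the plan of bounding the supremum of $|\phi|^{\frac{p+3}{2}}$ over a curve and closing a sublinear inequality; there the curves are circles. Dai \cite{Dai} replaced the logarithmic Sobolev inequality by a Gagliardo--Nirenberg inequality. He also derived scattering from an $L^1_tL^q_x$ bound on the nonlinearity, using pointwise decay and hence $\cE_{1,0}$. The system for $(A,B)$ is a case of spin raising \cite{PR}. Its $L^2$ identity is the analogue, with $u$ as time, of the pseudoconformal law for the one dimensional Schr\"odinger equation \cite{GV79}. The iteration in Lemma \ref{lem:parabola} is Ladyzhenskaya's \cite{La}. No result of these papers is assumed below.

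Section \ref{sec:pre} fixes the notation and proves the energy identities. Section \ref{sec:td} proves Theorem \ref{thm:td} and Corollary \ref{cor:scat}, and Section \ref{sec:pd} proves Theorem \ref{thm:pd}.

\section{Preliminaries and energy identities}
\label{sec:pre}

By time reversal it is enough to consider $t\geq0$. We keep $u,y,L,\Lb,A,B$ as above and write $\pa=(\pa_t,\nabla)$,
\[
\rho=1+|u|,\qquad f=|\phi|^{p-1}\phi,\qquad F=\frac{|\phi|^{p+1}}{p+1}.
\]
Then $Lu=0$, $\Lb u=2$, and the equation reads $L\Lb\phi=\pa_y^2\phi-f$. The null half plane $\cN_u=\{t\geq0,\ t-x_1=u\}$ carries the coordinates $(t,y)$ and the measure $dt\,dy$. We always have $\rho\leq1+t+|x|$. Conversely,
\begin{equation}
\label{eq:sector}
u\geq0\quad\text{and}\quad \sqrt2\,\rho\geq 1+t+|x|\qquad\text{on }\ \cS=\{t\geq 0,\ -\sqrt2\,x_1\geq|x|\}.
\end{equation}
Four rotations of $\cS$ cover $\{t\geq0\}$, and the equation and the norms $\cE_{k,\gamma}$ are invariant under rotations. Hence it suffices to prove a radially weighted estimate on $\cS$.

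Hardy's inequality along rays gives $\|\phi_0\|_{L^2}\leq\||x|\nabla\phi_0\|_{L^2}$; there is no constant at infinity because $\phi_0\in L^{p+1}$. So the data lie in $H^1\times L^2$. By cutting off and mollifying, they can be approximated by $C_c^\infty$ data in $H^1\times L^2$ and in the weighted norms that we assume finite.

We use the standard Cauchy theory \cite{Se,GV85}. Data in $H^1\times L^2$ give a unique global solution in $C_tH^1\cap C^1_tL^2$, which conserves energy, propagates at speed at most one and depends continuously on the data. Data in $H^2\times H^1$ give a solution in $C_tH^2\cap C^1_tH^1\cap C^2_tL^2$, which is in particular continuous. The bounds on $|\phi|$ and its integrals over time slices or spacetime regions pass to the limit by Fatou's lemma. \emph{When proving estimates we therefore assume that the data are in $C_c^\infty$.} Then $\phi\in H^2_{loc}(\R^{1+2})$ has bounded support on bounded time intervals, which justifies the computations below.

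We write $X\les X'$ if $X\leq CX'$, where $C$ may depend on $p$, on $\cE_{0,2}$ and on the exponents in use. In Section \ref{sec:pd} it may also depend on $\cE_{1,0}$.

Define $e=|L\phi|^2+|\pa_y\phi|^2+2F$ and $\eb=|\Lb\phi|^2+|\pa_y\phi|^2+2F$. In this notation the local conservation of energy is
\begin{equation}
\label{eq:energy}
\Lb e+L\eb=4\pa_y(\pa_t\phi\,\pa_y\phi).
\end{equation}
The only other identity that we need is the following.

\begin{Lem}
\label{lem:id}
Solutions of \eqref{eq:NLW} satisfy
\begin{equation}
\label{eq:id}
\Lb(A^2+2u^2F)+L(B^2+2y^2F)=\pa_y(2AB-4uyF)+2(5-p)uF .
\end{equation}
\end{Lem}

\begin{proof}
By the equation,
\begin{align*}
\Lb A&=y(\pa_y^2\phi-f)+2\pa_y\phi+u\Lb\pa_y\phi=\pa_yB-yf,\\
LB&=u(\pa_y^2\phi-f)+yL\pa_y\phi+L\phi=\pa_yA-uf .
\end{align*}
Hence $\Lb (A^2)+L(B^2)=2\pa_y(AB)-2f\,(yA+uB)$. It remains to note that
\begin{align*}
f\,(yA+uB)&=y^2LF+2uy\pa_yF+u^2\Lb F+(p+1)uF\\
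&=L(y^2F)+\pa_y(2uyF)+\Lb(u^2F)+(p-5)uF .\qedhere
\end{align*}
\end{proof}

These identities will be integrated as follows. Suppose that $g,h\geq0$ and $\Lb g+Lh\leq\pa_yz$, where $g,h,z\in W^{1,1}_{loc}$ have bounded support on bounded time intervals. Since $\Lb g+Lh=\pa_t(g+h)+\pa_1(h-g)$, integration over $\{0\leq t\leq T,\ u\leq U\}$ gives
\begin{equation}
\label{eq:stokes}
\int_{t=T,\ u\leq U}(g+h)\,dx+2\int_{\cN_U\cap\{t\leq T\}}g\,dt\,dy\leq\int_{t=0,\ x_1\geq-U}(g+h)\,dx
\end{equation}
for all $T\geq0$ and $U\in\R$.

\section{Time decay of the potential energy}
\label{sec:td}

We prove the decay on time slices and on null hyperplanes together. The vector field
\[
Y=\pa_y+\rho^{-1}yL
\]
is tangent to each $\cN_u$.

\begin{Prop}
\label{prop:td}
Let $1<p\leq5$. Then \eqref{eq:td} holds, and for all $u\in\R$
\begin{equation}
\label{eq:flux}
\int_{\cN_u}|L\phi|^2\leq C\cE_{0,2},\qquad \int_{\cN_u}|Y\phi|^2+|\phi|^{p+1}\leq C\cE_{0,2}\,\rho^{-\frac{p-1}{2}},
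\end{equation}
where $C$ depends only on $p$.
\end{Prop}

\begin{proof}
With $u_\pm=\max(\pm u,0)$, set
\[
P=A^2+2u^2F+e,\qquad Q=B^2+2y^2F+\eb,\qquad w(u)=(1+u_+^2)^{\frac{p-5}{4}} .
\]
Add \eqref{eq:energy} to \eqref{eq:id} and multiply by $w$. This gives
\[
\Lb(wP)+L(wQ)=\pa_y\big(w(2AB-4uyF+4\pa_t\phi\,\pa_y\phi)\big)+2w'P+2(5-p)uwF .
\]
Since $P\geq2(1+u^2)F$ and $2(1+u^2)w'=-(5-p)u_+w\leq0$, the sum of the last two terms is nonpositive. So \eqref{eq:stokes} applies to $(wP,wQ)$. At $t=0$ we have $w\leq1$ and $|u|,|y|\leq|x|$, so the right hand side is at most $C\cE_{0,2}$ by Hardy's inequality. Letting $U\to\infty$ or $T\to\infty$, we obtain
\begin{equation}
\label{eq:main}
\sup_{T\geq0}\int_{t=T}wP\,dx+\sup_{u\in\R}\int_{\cN_u}wP\leq C\cE_{0,2}.
\end{equation}
For $u\geq0$ we have $wP\geq2(1+u^2)^{\frac{p-1}{4}}F$. By \eqref{eq:sector}, the first term of \eqref{eq:main} gives \eqref{eq:td}.

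Next, \eqref{eq:stokes} applied to $(e,\eb)$ shows that
\begin{equation}
\label{eq:eflux}
\int_{\cN_u}e\leq C\cE_{0,2}(1+u_-)^{-2},
\end{equation}
which contains the first bound in \eqref{eq:flux}. Finally $\rho Y\phi=A+(1+2u_-)\pa_y\phi$, and so
\[
\rho^2(|Y\phi|^2+|\phi|^{p+1})\leq CP+C(1+u_-)^2e .
\]
By \eqref{eq:main} and \eqref{eq:eflux}, the integral of the right hand side over $\cN_u$ is at most $C\cE_{0,2}/w(u)\leq C\cE_{0,2}\,\rho^{\frac{5-p}{2}}$. This is the second bound in \eqref{eq:flux}.
\end{proof}

The integral curves of $Y$ are parabolas. To straighten them, we use on $\cN_u$ the coordinates $(a,y)$ defined by
\begin{equation}
\label{eq:coord}
t=a+\frac{y^2}{2\rho},
\end{equation}
and we denote by $\psi_u(a,y)$ the restriction of $\phi$ to $\cN_u$ in these coordinates. Its domain is $\{a+\frac{y^2}{2\rho}\geq0\}$, and suprema and integrals of $\psi_u$ are taken over this set. We have
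\[
da\,dy=dt\,dy,\qquad \pa_a\psi_u=L\phi,\qquad\pa_y\psi_u=Y\phi .
\]
For $R\geq1$ and $k\geq p+1$ put
\[
D_R=\{t\geq0,\ \tfrac12R\leq1+t+|x|\leq3R\},\qquad \beta(k)=\frac{(p-1)(k+3-p)}{8}.
\]

\begin{Lem}
\label{lem:parabola}
Let $1<p\leq5$. For all $u\in\R$, $R\geq1$ and $p+1\leq k<\infty$,
\begin{align}
\label{eq:sup}
\int\sup_y|\psi_u(a,y)|^{\frac{p+3}{2}}da&\les\rho^{-\frac{p-1}{2}},\\
\label{eq:Lk}
\iint_{D_R}|\phi|^k\,dx\,dt&\les R^{1-\beta(k)} .
\end{align}
\end{Lem}

\begin{proof}
Write $\psi=\psi_u$ and $I_k=\iint|\psi|^kda\,dy$. The function $\psi$ is continuous and locally $H^1$. By \eqref{eq:flux},
\[
I_{p+1}\les\rho^{-\frac{p-1}{2}},\qquad\|\pa_a\psi\|_{L^2}\les1,\qquad\|\pa_y\psi\|_{L^2}\les\rho^{-\frac{p-1}{4}} .
\]
Suppose that $I_k<\infty$ and let $m=\frac k2+1$. From each point of the domain one can go to infinity inside the domain, either by increasing $|y|$ or by increasing $a$. On almost every such half line $\psi$ is in $L^k$, so $\liminf|\psi|=0$ at infinity. Integrating the derivative of $|\psi|^m$ from infinity and using the Cauchy--Schwarz inequality, we get
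\[
\int\sup_y|\psi|^m\,da\leq m I_k^{\frac12}\|\pa_y\psi\|_{L^2},\qquad
\int\sup_a|\psi|^m\,dy\leq m I_k^{\frac12}\|\pa_a\psi\|_{L^2}.
\]
The first inequality with $k=p+1$ is \eqref{eq:sup}.

Since $|\psi|^{k+2}\leq\sup_y|\psi|^m\cdot\sup_a|\psi|^m$, the product of the two inequalities gives $I_{k+2}\les\rho^{-\frac{p-1}{4}}I_k$. By induction $I_k\les\rho^{-\beta(k)}$ for $k=p+1,p+3,\dots$. As $\beta$ is affine, H\"older's inequality extends this to all $k\geq p+1$. On $D_R\cap\cS$ we have $\frac R3\leq\rho\leq3R$ by \eqref{eq:sector}, so integration in $u$ proves \eqref{eq:Lk}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scat} and of the scattering statement in Theorem \ref{thm:td}]
Let $1<q\leq2$ and $k\geq\max(pq,p+1)$. By H\"older's inequality and \eqref{eq:Lk},
\[
\|f\|_{L^1_tL^q_x(D_R)}\les R^{1+\frac2q-\frac{3p}{k}}\|\phi\|^p_{L^k(D_R)}\les R^{\mu},\qquad \mu=1+\frac2q-\frac pk\big(2+\beta(k)\big).
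\]
If $\mu<0$, we sum over dyadic $R$ and find that $f\in L^1_tL^q_x(\{t\geq0\})$. We make two choices of $(q,k)$.

For $(q,k)=(2,2p)$ we have $\mu=1-\frac{(p-1)(p+3)}{16}$, which is negative when $p>2\sqrt5-1$. Thus $f\in L^1_tL^2_x$, that is, $\phi\in L^p_tL^{2p}_x$.

Now let $1+\sqrt8<p\leq5$, so that $p^2-2p-7>0$. Take $\sigma=\min(s_p,\frac{2}{p+1})$ and $(q,k)=(\frac{2}{2-\sigma},p+1)$. Then $pq\leq k$, and $\mu=3-\sigma-\frac{p(p+3)}{2(p+1)}$ is one of the two negative numbers
\[
-\frac{p(p^2-2p-7)}{2(p^2-1)},\qquad-\frac{(p^2-2p-7)+(5-p)}{2(p+1)} .
\]
Interpolating with the first choice, we see that $f\in L^1_tL^{\frac{2}{2-s}}_x$ for all $s_p\leq s\leq1$.

For $0<s\leq1$ we have the Sobolev embedding $L^{\frac{2}{2-s}}\subset\dot H^{s-1}$. The data belong to $\dot H^s\times\dot H^{s-1}$, because $\phi_0\in H^1$ and $(1+|x|)\phi_1\in L^2$. The group $\mathbf{L}(t)$ is unitary on this space. Hence
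\[
(\phi_0^+,\phi_1^+)=(\phi_0,\phi_1)-\int_0^\infty\mathbf{L}(-\tau)(0,f(\tau))\,d\tau
\]
converges in $\dot H^s\times\dot H^{s-1}$ for each of the asserted values of $s$. By Duhamel's formula, the norm in \eqref{eq:scat} is at most $\int_t^\infty\|f(\tau)\|_{\dot H^{s-1}}d\tau$, which tends to zero.
\end{proof}

\section{Pointwise decay of the solution}
\label{sec:pd}

The two parts of Theorem \ref{thm:pd} are Propositions \ref{prop:rough} and \ref{prop:sharp} below. Their proofs are independent of each other.

\subsection{Rough decay for all $p$}

We let $k\to\infty$ in \eqref{eq:Lk}. For this we need two Gagliardo--Nirenberg inequalities \cite{Ni}. The first is
\begin{equation}
\label{eq:GN2}
\|g\|_{L^m(\R^2)}\leq C\|g\|_{L^l(\R^2)}^{\frac lm}\|\nabla g\|_{L^2(\R^2)}^{1-\frac lm},\qquad 2\leq l\leq m<\infty .
\end{equation}
The second holds on any translate $K$ of the cylinder $[0,1]\times\{|x|\leq1\}\subset\R^{1+2}$:
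\begin{equation}
\label{eq:GN3}
\|g\|_{L^\infty(K)}\leq C_k\|g\|_{L^k(K)}^{1-\theta}\|\pa g\|_{L^4(K)}^{\theta}+C_k\|g\|_{L^k(K)},\qquad\theta=\frac{12}{k+12}.
\end{equation}

\begin{Prop}
\label{prop:rough}
If $1<p\leq5$ and $\ep>0$, then $|\phi(t,x)|\les(1+t+|x|)^{-\frac{p-1}{8}+\ep}$.
\end{Prop}

\begin{proof}
Let $N(t)=1+\|\pa\nabla\phi(t)\|_{L^2}$. By \eqref{eq:GN2} and conservation of energy,
\[
\|\nabla f\|_{L^2}\leq p\|\phi\|_{L^{2(p+1)}}^{p-1}\|\nabla\phi\|_{L^{p+1}}\les N^{\frac{p-1}{p+1}}\leq N^{\frac23}.
\]
The energy inequality for $\nabla\phi$ gives $N(t)\les1+\int_0^tN^{\frac23}$, and hence $N(t)\les(1+t)^3$. By \eqref{eq:GN2} again, $\|\pa\phi(t)\|_{L^4}\les(1+t)^3$.

Given $(t_0,x_0)$, put $R=1+t_0+|x_0|$ and $K=[t_0,t_0+1]\times\{|x-x_0|\leq1\}$. Then $K\subset D_R$, so \eqref{eq:Lk} and \eqref{eq:GN3} give
\[
|\phi(t_0,x_0)|\les R^{(1-\theta)\frac{1-\beta(k)}{k}+3\theta}+R^{\frac{1-\beta(k)}{k}} .
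\]
Both exponents tend to $-\frac{p-1}{8}$ as $k\to\infty$, and it suffices to fix $k$ large.
\end{proof}

\subsection{Sharp decay for larger $p$}

Let $\phi_{lin}$ be the linear wave with data $(\phi_0,\phi_1)$. Its decay is of a classical kind. We include a proof because the weights in $\cE_{0,2}$ and $\cE_{1,0}$ do not put $\phi_1$ in $L^1$.

\begin{Lem}
\label{lem:lin}
We have $|\phi_{lin}(t,x_0)|\les(1+t+|x_0|)^{-\frac12}$.
\end{Lem}

\begin{proof}
Let $R=1+t+|x_0|$ and $g=(1+|x|)(|\phi_1|+|\nabla\phi_0|)+|\phi_0|$. Since $H^1\subset L^3$, we have $\|g\|_{L^3}\les1$. By Poisson's formula,
\[
2\pi|\phi_{lin}(t,x_0)|\leq\int_{|x-x_0|<t}\frac{|\phi_1|+|\nabla\phi_0|+t^{-1}|\phi_0|}{\sqrt{t^2-|x-x_0|^2}}\,dx .
\]

If $t\geq\frac R4$, then $1+|x|\leq4t$ on the disc of integration, and the numerator is at most $4g/(1+|x|)$. By H\"older's inequality,
\[
|\phi_{lin}(t,x_0)|\les t^{-\frac12}\Big(\int_{\R^2}(1+|x|)^{-\frac32}\big|t-|x-x_0|\big|^{-\frac34}dx\Big)^{\frac23}.
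\]
The circles centered at $x_0$ meet $\{|x|\leq\lambda\}$ in arcs of length at most $2\pi\lambda$, and only for radii in an interval of length $2\lambda$. Thus $\int_{|x|\leq\lambda}|t-|x-x_0||^{-\frac34}dx\leq C\lambda^{\frac54}$. Summing over dyadic $\lambda\geq1$ bounds the last integral by an absolute constant.

If $t<\frac R4$, then $1+|x|\geq\frac R2$ on the disc. The kernel has $L^{\frac32}$ norm $Ct^{\frac13}$, so the terms with $\phi_1$ and $\nabla\phi_0$ contribute $\les R^{-1}t^{\frac13}\leq R^{-\frac23}$. The remaining term is at most $2\pi$ times the supremum of $|\phi_0|$ over the disc. This is also $\les R^{-\frac23}$, since Morrey's inequality on the ball of radius $\lambda=\frac12(1+|x|)$ about $x$ gives
\[
|\phi_0(x)|\leq C\lambda^{-\frac23}\|\phi_0\|_{L^3}+C\lambda^{\frac13}\cdot\lambda^{-1}\|g\|_{L^3}\les\lambda^{-\frac23}.\qedhere
\]
\end{proof}

\begin{Prop}
\label{prop:sharp}
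If $\frac{11}{3}<p<5$, then $|\phi(t,x)|\les(1+t+|x|)^{-\frac12}$.
\end{Prop}

\begin{proof}
Fix $T>0$. The quantity
\[
M=\sup_{0\leq t\leq T,\ x\in\R^2}(1+t+|x|)^{\frac12}|\phi(t,x)|
\]
is finite, because $\phi$ is continuous and has bounded support for $0\leq t\leq T$. Take a point $(t_0,x_0)$ with $0\leq t_0\leq T$. After a rotation, $x_0=(-r_0,0)$ with $r_0\geq0$. Let $u_0=t_0+r_0$, and let $\Gamma=\{0\leq t<t_0-|x-x_0|\}$ be the backward cone. Duhamel's formula gives
\[
|\phi-\phi_{lin}|(t_0,x_0)\leq\frac1{2\pi}\iint_\Gamma\frac{|\phi|^p\,dx\,dt}{\sqrt{(t_0-t)^2-|x-x_0|^2}} .
\]
In $\Gamma$ we have $|u|\leq t+|x|\leq u_0$ and $|\phi|\leq M\rho^{-\frac12}$.

We compute the integral in the coordinates $(u,a,y)$ of \eqref{eq:coord}, for which $dx\,dt=du\,da\,dy$. We have
\[
(t_0-t)^2-|x-x_0|^2=(u_0-u)(t_0-r_0+u-2t)-y^2=c-by^2,
\]
where
\[
c=(u_0-u)(t_0-r_0+u-2a),\qquad b=1+\frac{u_0-u}{\rho}\geq\frac{1+u_0}{\rho}
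\]
do not depend on $y$. For every $c>0$,
\[
\int_{by^2<c}\frac{dy}{\sqrt{c-by^2}}=\frac{\pi}{\sqrt b}\leq\pi\Big(\frac{\rho}{1+u_0}\Big)^{\frac12}.
\]
Write $|\phi|^p=|\phi|^{\frac{p-3}{2}}|\phi|^{\frac{p+3}{2}}$ and integrate first in $y$. By Lemma \ref{lem:lin} and \eqref{eq:sup},
\begin{align*}
(1+u_0)^{\frac12}|\phi(t_0,x_0)|&\les1+\int_{|u|\leq u_0}\rho^{\frac12}\big(M\rho^{-\frac12}\big)^{\frac{p-3}{2}}\int\sup_y|\psi_u|^{\frac{p+3}{2}}da\,du\\
&\les1+M^{\frac{p-3}{2}}\int_{|u|\leq u_0}\rho^{\frac{7-3p}{4}}du .
\end{align*}
The last integral is bounded independently of $u_0$ because $p>\frac{11}{3}$. Taking the supremum over $(t_0,x_0)$, we obtain $M\les1+M^{\frac{p-3}{2}}$. Since $\frac{p-3}{2}<1$, it follows that $M\les1$, uniformly in $T$.
\end{proof}

\begin{Remark}
\label{rem:better}
Let $3\leq p<\frac{11}{3}$ and $\alpha=\frac{p-3}{5-p}<\frac12$. Define $M$ with the weight $(1+t+|x|)^\alpha$ instead. The last integral above becomes $\int_{|u|\leq u_0}\rho^{-\frac12-\alpha}du\les(1+u_0)^{\frac12-\alpha}$, and again $M\les1+M^{\frac{p-3}{2}}$. Hence $|\phi|\les(1+t+|x|)^{-\alpha}$. One has $\alpha>\frac{p-1}{8}$ exactly when $p>2\sqrt5-1$.
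\end{Remark}

\end{document}
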